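\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bb}{\mathrm b}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cs}{\mathsf C}
\newcommand{\Ss}{\mathsf S}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\title{Dynamical zeta functions of all orders for billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\R^d$, $d\geq2$, be a finite union of smooth strictly convex obstacles satisfying the non-eclipse condition. Chaubet and Petkov continued meromorphically the Dirichlet series formed with the leading singularities of the wave trace. We do this for the singularities of every order. For Dirichlet, Neumann and Robin conditions, the series formed with the $j$-th wave invariants is meromorphic on $\C$. Its poles lie in a discrete set independent of $j$ and have order at most $j+1$, and this bound is optimal. For the Dirichlet problem, a pole of any one of these series implies that for each $\delta<1$ some strip contains at least $R^\delta$ resonances of modulus at most $R$, for all large $R$. This applies in particular to analytic obstacles.
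\end{abstract}

\maketitle

\section{Introduction}

Let $D_1,\dots,D_r$, $r\geq3$, be disjoint compact convex bodies in $\R^d$, $d\geq 2$, and let $D$ be their union. Their boundaries are $C^\infty$, with positive definite second fundamental form. We always impose Ikawa's non-eclipse condition
\begin{equation}\label{eq:ne}
D_k\cap\operatorname{conv}(D_i\cup D_j)=\emptyset\quad\text{whenever }k\notin\{i,j\}.
\end{equation}
We write $\mathcal P$ for the set of oriented periodic rays outside $D$, iterates included. A ray $\gamma\in\mathcal P$ has a period $\tau(\gamma)$, a primitive period $\tau^\sharp(\gamma)$, a number of reflections $m(\gamma)$ and a linearized Poincar\'e map $P_\gamma$.

Let $\nu$ be the unit normal pointing out of $D$. We consider the Laplacian $\Delta_\bb$ in $\R^d\setminus D$ with the Dirichlet condition ($\bb=\mathrm D$), or with the Robin condition $\partial_\nu v=\kappa v$, where $\kappa\in C^\infty(\partial D;\R)$ ($\bb=\kappa$). The case $\kappa=0$ is the Neumann condition ($\bb=\mathrm N$). The wave trace is the distribution
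\[
u(t)=2\tr\Big(\cos\big(t\sqrt{-\Delta_\bb}\big)\oplus0-\cos\big(t\sqrt{-\Delta_{\R^d}}\big)\Big),\qquad t>0.
\]
It is singular only at the periods of the rays \cite{BGR}. At a period $T$ it has an expansion in terms of increasing regularity (see \cite{GM} and \S\ref{sec:wave}),
\begin{equation}\label{eq:sing}
u(t)\sim\sum_{j\geq0}a_j(T)E_j(t-T),\qquad E_0=\delta,\quad E_j(t)=\frac{t_+^{j-1}}{(j-1)!}\quad(j\geq1).
\end{equation}
The numbers $a_j(T)$ are the \emph{wave invariants}. The Laplace transform of $E_j(t-T)$ is $s^{-j}\e^{-sT}$, so the singularities of order $j$ are recorded by the Dirichlet series
\[
\eta_{\bb,j}(s)=\sum_Ta_j(T)\e^{-sT},
\]
where $T$ runs over the distinct periods. For $j=0$ the formula of Guillemin and Melrose \cite{GM} gives the usual dynamical zeta functions:
\[
\eta_{\mathrm D,0}(s)=\eta_{\mathrm D}(s)=\sum_{\gamma\in\mathcal P}\frac{(-1)^{m(\gamma)}\tau^\sharp(\gamma)\e^{-s\tau(\gamma)}}{|\det(I-P_\gamma)|^{1/2}},
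\]
and $\eta_{\kappa,0}=\eta_{\mathrm N}$ is the same series without the signs.

Chaubet and Petkov \cite[Theorem 1]{CP} proved that $\eta_{\mathrm D}$ and $\eta_{\mathrm N}$ are meromorphic on $\C$, with simple poles and integer residues. Their proof builds on the work of Dyatlov--Guillarmou \cite{DG}, Delarue--Sch\"utte--Weich \cite{DSW} and Faure--Tsujii \cite{FT}. The terms with $j\geq1$ are known in physics as the $\hbar$-corrections to the Gutzwiller--Voros zeta function. They have been computed orbit by orbit \cite{GA,VR}, but we know of no result on the continuation of $\eta_{\bb,j}$ for $j\geq1$. The difficulty is that a higher wave invariant is a sum of Feynman diagrams which couple all the reflections of the ray. It is neither additive nor multiplicative along the ray.

Our main result extends \cite[Theorem 1]{CP} to the whole expansion \eqref{eq:sing}.

\begin{theo}\label{thm:main}
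Assume \eqref{eq:ne} and let $j\geq0$. The series $\eta_{\bb,j}(s)$ converges absolutely for $\Re s\gg1$ and has a meromorphic continuation to $\C$. Its poles have order at most $j+1$, and they belong to a discrete set which does not depend on $j$.

The bound on the order is optimal for every $D$: for all but at most $j$ constant values of $\kappa$, the function $\eta_{\kappa,j}$ has a pole of order $j+1$.
\end{theo}

These functions come from a single zeta function. Define a formal power series $\zeta_\bb(s,h)=\exp\sum_{j\geq0}L_j(s)h^j$ by
\begin{equation}\label{eq:zeta}
(\partial_s-h^2\partial_h)\log\zeta_\bb=\sum_{j\geq0}\eta_{\bb,j}(s)h^j,\qquad L_j(s)\to0\ \text{ as }\Re s\to+\infty .
\end{equation}
The operator on the left is the total derivative in $s$ when $h=1/s$. The function $\zeta_\bb(s,0)$ is the zeta function of \cite[Corollary 2]{CP}.

\begin{theo}\label{thm:zeta}
For every $A>0$ and $J\geq0$ there are entire functions $d_\pm$ on $\C^2$, with $d_\pm(\cdot,0)\not\equiv0$, such that
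\[
\zeta_\bb(s,h)=\e^{\Theta(s,h)}\,\frac{d_+(s,h)}{d_-(s,h)}\mod h^{J+1},
\]
where $\Theta$ is a polynomial in $h$ with coefficients holomorphic in $\Re s>-A$. In particular, all the coefficients of $\zeta_\bb(s,h)$ are meromorphic on $\C$.
\end{theo}

We turn to the resonances $\mu$ of the Dirichlet problem, which we place in $\Im\mu>0$. For even $d$ we only count those with $0<\arg\mu<\pi$. Set
\[
N_\alpha(R)=\#\{\mu:\ 0<\Im\mu\leq\alpha,\ |\mu|\leq R\}.
\]
The modified Lax--Phillips conjecture (MLPC) asserts that $N_\alpha$ is unbounded for some $\alpha$. Ikawa \cite{Ik90} showed that it holds if $\eta_{\mathrm D}$ is not entire. That $\eta_{\mathrm D}$ is not entire has been established for small obstacles \cite{St} and for analytic ones \cite[Theorem 3]{CP}; see \cite{Pe25,Pe26} for other sufficient conditions. In the analytic case \cite{CP} gives $N_\alpha(R)\neq O(R^\delta)$ for $\delta<1$ and $\alpha$ large, which is a lower bound along a sequence of radii. For the Neumann problem, where the coefficients are positive, a bound for all large radii is due to Petkov \cite{Pe02}. We weaken Ikawa's hypothesis and obtain the bound for all large radii.

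\begin{theo}\label{thm:mlpc}
Suppose that $\eta_{\mathrm D,j}$ has a pole for some $j\geq0$. Then for every $0<\delta<1$ there is $\alpha>0$ such that
\[
N_\alpha(R)\geq R^\delta\quad\text{for all sufficiently large }R.
\]
In particular, this bound holds whenever $\partial D$ is real analytic.
\end{theo}

Thus the MLPC can fail only if all the functions $\eta_{\mathrm D,j}$ are entire. We do not prove that this is impossible for $C^\infty$ obstacles, and the conjecture remains open in that generality.

Let us describe the proofs. A multiple scattering formula expresses the wave invariants of a ray as Gaussian integrals over its reflection points. This is the Balian--Bloch method as used by Zelditch \cite{Ze}, and we combine it with the relative trace of \cite{HSW,FS}. We then add the curvature of a wave front to the phase space, an idea found in \cite{CV,FT,CP}. Over the extended space, the Gaussian integral is the trace of a product of operators acting on polynomials, one for each reflection. A local calculus of this kind was used for individual orbits by Vattay and Rosenqvist \cite{VR}. The key point is that, to a fixed order in $h$, these operators can raise the degree only by a bounded total amount, however long the ray is. They can therefore be replaced by smooth finite matrices, with an error that decays at any prescribed exponential rate. The theorem of Kitaev and Baladi--Tsujii then gives Theorem \ref{thm:zeta}. We do not use \cite[Theorem 1]{CP}, so we also obtain another proof of it. For Theorem \ref{thm:mlpc}, we use the pole to show that the wave invariants cannot nearly cancel throughout a long interval of lengths.

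The geometry and the dynamical determinants are set up in \S\ref{sec:geo}. The wave invariants are computed in \S\ref{sec:wave}. Theorems \ref{thm:main} and \ref{thm:zeta} are proved in \S\ref{sec:mero}, and Theorem \ref{thm:mlpc} in \S\ref{sec:mlpc}. Appendix \ref{app} contains a remainder estimate needed only for Theorem \ref{thm:mlpc}. Throughout, $n=d-1$, and the constants $c,C>0$ may change from line to line.

\section{Geometrical setting}\label{sec:geo}

\subsection{The billiard ball map}
Let $\Bb$ be the billiard ball map, acting on pairs $\rho=(x,v)$ with $x\in\partial D$, $|v|=1$ and $\langle v,\nu(x)\rangle>0$. Let $\tau(\rho)$ be the distance to the next reflection, and let $\Lambda$ be the set of points whose iterates are all defined. Under \eqref{eq:ne}, $\Lambda$ is a compact, locally maximal hyperbolic set. On $\Lambda$, the map $\Bb$ is conjugate to the shift on sequences $(i_l)\in\{1,\dots,r\}^{\mathbb Z}$ with $i_l\neq i_{l+1}$ (see \cite{Ik88,PS} and \cite[Appendix A]{CP}). Hence $\Lambda$ is transitive and totally disconnected. We put
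\[
\Fix_m=\{\rho\in\Lambda:\Bb^m\rho=\rho\},\qquad\tau_m(\rho)=\sum_{l=0}^{m-1}\tau(\Bb^l\rho).
\]
Then $\#\Fix_m\leq r^m$ and $cm\leq\tau_m\leq Cm$.

Since $\Lambda$ is totally disconnected, there are isometries $e_\rho:\R^n\to T_x\partial D$ depending smoothly on $\rho$ near $\Lambda$. Let $\phi_\rho(y)=\exp_x(e_\rho y)$ be normal coordinates on $\partial D$. If $\Bb\rho=(x',v')$ and $e=e_\rho$, $e'=e_{\Bb\rho}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\phi_{\Bb\rho}(y')-\phi_\rho(y)|=\tau(\rho)+\langle v',e'y'\rangle-\langle v,ey\rangle+q_\rho(y,y')+q^+_\rho(y,y').
\end{equation}
Here $q_\rho^+$ vanishes to third order at $0$, and
\[
2q_\rho(y,y')=\frac{|\pi_v(e'y'-ey)|^2}{\tau(\rho)}+\langle v,\nu(x)\rangle\,\mathrm{II}_x(ey)+\langle v',\nu(x')\rangle\,\mathrm{II}_{x'}(e'y'),
\]
where $\pi_v$ is the orthogonal projection on $v^\perp$ and $\mathrm{II}>0$ is the second fundamental form. Write
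\[
2q_\rho(y,y')=\langle\mathsf Ay,y\rangle-2\langle\mathsf Ky',y\rangle+\langle\mathsf A'y',y'\rangle .
\]
The matrix $\mathsf K$ is invertible, because the segment is transversal to $\partial D$ at both ends. Near $\Lambda$, the eigenvalues of the form $2q_\rho$ lie in a fixed interval $[c_1,c_2]$ with $0<c_1<c_2$.

\subsection{The curvature extension}
For a symmetric matrix $Q>0$ and $\omega=(\rho,Q)$, set
\[
\Ss=\mathsf A+Q,\qquad\Cs=\Ss^{-1}\mathsf K,\qquad Q'=\mathsf A'-\mathsf K^\top\Ss^{-1}\mathsf K,\qquad\wt\Bb(\rho,Q)=(\Bb\rho,Q').
\]
The map $\wt\Bb$ is a diffeomorphism onto its image. Completing the square gives
\begin{equation}\label{eq:square}
\langle Qy,y\rangle+2q_\rho(y,y')=\big\langle\Ss(y-\Cs y'),y-\Cs y'\big\rangle+\langle Q'y',y'\rangle .
\end{equation}
Taking $y=\Cs y'$ we find $Q'\geq\Cs^\top Q\Cs+c_1$, while $Q'\leq\mathsf A'\leq c_2$. Therefore
\begin{equation}\label{eq:contr}
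c_1\leq Q'\leq c_2,\qquad\Cs^\top Q\Cs\leq\vartheta^2Q',\qquad\vartheta:=(1-c_1/c_2)^{1/2}<1 .
\end{equation}

\begin{lemm}
There is a continuous map $Q_u$ on $\Lambda$ whose graph $\wt\Lambda$ is a transitive, locally maximal hyperbolic set of $\wt\Bb$.
\end{lemm}

\begin{proof}
The differential of $Q\mapsto Q'$ is $\dot Q\mapsto\Cs^\top\dot Q\Cs$. By \eqref{eq:contr}, a composition of $m$ such maps along an orbit has Lipschitz constant $O(\vartheta^{2m})$ on the convex set $\{c_1\leq Q\leq c_2\}$. So the images of this set over $\Bb^{-m}\rho$ shrink uniformly to a point $Q_u(\rho)$. The map $Q_u$ is continuous, and its graph contains every complete orbit lying over $\Lambda$. This gives invariance, transitivity and local maximality. Finally, $\dd\wt\Bb$ contracts the vertical subbundle and induces the hyperbolic map $\dd\Bb$ on the quotient, so it is hyperbolic.
\end{proof}

We identify $\rho\in\Lambda$ with $(\rho,Q_u(\rho))\in\wt\Lambda$.

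\subsection{Dynamical determinants}
For a matrix-valued function $G$ and a map $T$, put $G^{(m)}(\omega)=G(T^{m-1}\omega)\cdots G(\omega)$. We use the following result of Kitaev \cite{Ki} and Baladi--Tsujii \cite[Theorem 2.2]{BT}. \emph{Let $T$ be a $C^\infty$ diffeomorphism with a transitive, locally maximal hyperbolic set $K$, and let $G$ be $C^\infty$ near $K$. Then}
\begin{equation}\label{eq:BT}
\exp\Big(-\sum_{m\geq1}\frac{z^m}m\sum_{\omega\in K,\ T^m\omega=\omega}\frac{\tr G^{(m)}(\omega)}{|\det(I-\dd T^m(\omega))|}\Big)
\end{equation}
\emph{extends to an entire function of $z$.}

\begin{prop}\label{prop:det}
There are numbers $c_m^\pm(\omega)$, $\omega\in\Fix_m$, with $c_m^+-c_m^-=1$ and $|c_m^\pm|\leq C^m$, having the following property. Let $G(\omega;\xi)$ be a smooth matrix-valued function of $\omega$ near $\wt\Lambda$ and $\xi\in\C^2$, holomorphic in $\xi$, and form $G^{(m)}$ with $\wt\Bb$. Then
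\[
\mathcal D_\pm(z,\xi)=\exp\Big(-\sum_{m\geq1}\frac{z^m}m\sum_{\omega\in\Fix_m}c^\pm_m(\omega)\tr G^{(m)}(\omega;\xi)\Big)
\]
extend to entire functions on $\C^3$.
\end{prop}

\begin{proof}
We first replace $\wt\Bb$ by a global diffeomorphism. A neighborhood of $\wt\Lambda$ is a finite disjoint union of chart domains, so we may regard it as an open subset of some $\R^p$. Choose $f,g\in C_c^\infty(\R^p;\R^p)$ equal to $\wt\Bb$ and $\wt\Bb^{-1}$ near $\wt\Lambda$, and set
\[
T(\omega,y)=\big(f(\omega)+\epsilon y,\ \omega-g(f(\omega)+\epsilon y)\big).
\]
This is a diffeomorphism of $\R^{2p}$; after a modification outside a large ball it extends to the sphere. Near $K=\wt\Lambda\times\{0\}$ it preserves $\{y=0\}$ and acts there as $\wt\Bb$. For small $\epsilon>0$ it contracts $y$. So $K$ satisfies the hypotheses above.

Orient the unstable bundle $E_u$ of $K$ continuously. Let $o=\pm1$ according to whether $\dd T$ preserves or reverses this orientation. This function is locally constant, so it extends smoothly near $K$. At a periodic point, $\det(I-\dd T^m)$ has the sign $(-1)^{\dim E_u}o^{(m)}$. Define
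\[
c_m^\pm=\frac{o^{(m)}}{|\det(I-\dd T^m)|}\sum_{k:\ (-1)^{k+\dim E_u}=\pm1}\tr\wedge^k\dd T^m .
\]
Then $c_m^+-c_m^-=1$ and $|c_m^\pm|\leq C^m$. Moreover $\mathcal D_\pm(\cdot,\xi)$ is the determinant \eqref{eq:BT} for the weight $o\,G\otimes\bigoplus_k\wedge^k\dd T$, with the same values of $k$. It is thus entire in $z$ for each $\xi$. It is also jointly holomorphic near $\{0\}\times\C^2$. By Hartogs' lemma \cite[Lemma 2.2.11]{H2}, it is entire on $\C^3$.
\end{proof}

\section{Wave invariants of periodic rays}\label{sec:wave}

\subsection{Multiple scattering}
Let $\Bc v$ denote $v|_{\partial D}$ or $\partial_\nu v-\kappa v$, according to $\bb$, and let $\Bc_i$ be its component on $\partial D_i$. Fix $\sigma_0>0$ large and let $\Re s\geq\sigma_0$. For $f$ on $\partial D_j$, let $H_j(s)f\in L^2(\R^d)$ solve $(-\Delta+s^2)v=0$ off $\partial D_j$, with $\Bc_jv=f$ on both sides. Define $M(s)$ on $\bigoplus_jL^2(\partial D_j)$ by the blocks
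\[
M_{ij}=-\Bc_iH_j\quad(i\neq j),\qquad M_{jj}=0.
\]
By elliptic regularity and finite speed of propagation, $M(s)$ has a smooth kernel whose derivatives are polynomially bounded in $s$, and for some $N_0$,
\begin{equation}\label{eq:Mbound}
\|M(s)\|_{\tr}\leq C|s|^{N_0}\e^{-d_0\Re s},\qquad d_0=\tfrac12\min_{i\neq j}\operatorname{dist}(D_i,D_j).
\end{equation}
Hence $\tr M(s)^m$ is the Laplace transform of a distribution $\theta_m$ supported in $t\geq md_0$.

Let $u_i$ be the wave trace of the single obstacle $D_i$. It is smooth for $t>0$, since $D_i$ has no periodic ray. Put $u_{\rm rel}=u-\sum_iu_i$. The next lemma is a form of the relative trace formula of \cite{HSW,FS}; see \cite{HS} for the Neumann case.

\begin{lemm}\label{lem:rel}
For $t>0$ we have $u_{\rm rel}(t)=t\sum_{m\geq2}\theta_m(t)/m$.
\end{lemm}

\begin{proof}
Let $R_0=(-\Delta_{\R^d}+s^2)^{-1}$. Let $R$ and $R_j$ be the corresponding resolvents on $L^2(\R^d)$ with the boundary condition imposed on both sides of $\partial D$ and $\partial D_j$, respectively. Put $H=(H_1,\dots,H_r)$, so that $\Bc H=I-M$. We work on the contour $\Gamma=\{\Re s=C\log(2+|\Im s|)\}$, where $\|M\|_{\tr}\leq1/2$ by \eqref{eq:Mbound}. Then $R_j=R_0-H_j\Bc_jR_0$ and $R=R_0-H(I-M)^{-1}\Bc R_0$. Therefore
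\[
R_{\rm rel}:=R-R_0-\sum_j(R_j-R_0)=-H(I-M)^{-1}M\Bc R_0 ,
\]
and the trace norm of this operator is polynomially bounded on $\Gamma$.

Let a dot denote $\dd/\dd(s^2)$. We have $\dot H_j=-R_jH_j=-R_0H_j+H_jY_j$, where $Y_j=\Bc_jR_0H_j$. Applying $\Bc$ gives $\Bc R_0H=\dot M+(I-M)Y$, with $Y$ block diagonal. Since $\tr(MY)=0$, cyclicity of the trace yields
\[
2s\tr R_{\rm rel}=-2s\tr\big((I-M)^{-1}M\dot M\big)=-\partial_s\sum_{m\geq2}\frac1m\tr M^m .
\]
The interior problems cancel in $R_{\rm rel}$. So for $\varphi\in C_c^\infty(0,\infty)$ the spectral theorem gives
\[
\langle u_{\rm rel},\varphi\rangle=\frac1{2\pi i}\int_\Gamma\Big(\int\e^{st}\varphi(t)\dd t\Big)\,2s\tr R_{\rm rel}(s)\,\dd s .
\]
The inner integral decays rapidly on $\Gamma$. Integrating term by term proves the lemma.
\end{proof}

\subsection{The kernel of $M(s)$}
Consider pairs $(x,y)\in\partial D_i\times\partial D_j$ with $i\neq j$, and put
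\[
\cos\theta_y=\frac{\langle x-y,\nu(y)\rangle}{|x-y|},\qquad\cos\theta_x=\frac{\langle y-x,\nu(x)\rangle}{|x-y|}.
\]
Call the pair \emph{admissible} if $\cos\theta_y\geq0$. Let $\mathcal V$ be the open set where both cosines are positive. In the rest of this section, $s=\sigma+i\lambda$ with $\sigma>\sigma_0$ fixed.

\begin{lemm}\label{lem:kernel}
As $\lambda\to\pm\infty$, the kernel $M(s;x,y)$ has the following properties.

\textup{(i)} Its semiclassical wave front set, for the parameter $1/|\lambda|$, is contained in the compact set of covectors $\mp\dd|x-y|$ over admissible pairs.

\textup{(ii)} On compact subsets of $\mathcal V$, with all derivatives of the amplitude,
\[
M(s;x,y)\sim\Big(\frac s{2\pi}\Big)^{n/2}\e^{-s|x-y|}\sum_{k\geq0}b_k(x,y)s^{-k}.
\]
The $b_k$ are smooth. We have $b_0=-\cos\theta_y\,|x-y|^{-n/2}$ for the Dirichlet condition and $b_0=\cos\theta_x\,|x-y|^{-n/2}$ for the Robin condition. If $\kappa$ is constant, $b_k$ is a polynomial in $\kappa$ of degree at most $k$, and the terms in $(\kappa/s)^k$, $k\geq0$, sum to
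\begin{equation}\label{eq:robin}
b_0\,\frac{1-\kappa/(s\cos\theta_x)}{1+\kappa/(s\cos\theta_y)} .
\end{equation}
\end{lemm}

\begin{proof}
This is the classical description of scattering by one strictly convex body; see \cite{Ge} and \cite[\S6]{NSZ} for the Dirichlet case. We recall the argument. Let $w(t,x,y)$ be the forward fundamental solution of the wave equation outside $D_j$. By Green's formula, the kernel of $H_j$ is the Laplace transform of the boundary value of $\partial_{\nu(y)}w$ in the Dirichlet case, and of $-w$ in the Robin case.

By propagation of singularities \cite{Ta,MS}, the wave front set of this boundary value is carried by the generalized rays from $x$ to $y$. Outside a strictly convex body, such a ray is the segment $[x,y]$, and it reaches $y$ from outside or tangentially. So the wave front set lies in the conormal bundle of $\{t=|x-y|\}$, over admissible pairs. For large $t$ the boundary value is smooth. As $D_j$ is non-trapping, its derivatives are then $O(\e^{\sigma_0t})$, by Vainberg's argument \cite[\S4.6]{DZ}. Taking Laplace transforms gives (i).

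Over $\mathcal V$ the incidence is transversal. Modulo a smooth function, $w$ is then the sum of the incident and reflected waves of geometrical optics. The incident wave has Laplace transform
\[
\frac1{2s}\Big(\frac s{2\pi}\Big)^{n/2}|x-y|^{-n/2}\e^{-s|x-y|}\big(1+O(s^{-1})\big),
\]
with a full expansion in $1/s$. The boundary condition and the transport equations determine the reflected amplitude recursively. The leading reflection coefficient is $-1$ in the Dirichlet case. In the Robin case, counting $\kappa/s$ as a term of order zero, it is $(s\cos\theta_y-\kappa)/(s\cos\theta_y+\kappa)$, and $\Bc_i$ contributes the factor $s\cos\theta_x-\kappa$. This gives (ii).
\end{proof}

\subsection{Gaussian integrals}
Let $\mathrm j_\rho(y)\dd y$ be the surface measure in the chart $\phi_\rho$. Define $W_{\rho,p}$ by the formal Taylor expansion in $\eps$
\[
\sum_{p\geq0}\eps^pW_{\rho,p}(y,y')=\e^{-\eps^{-2}q^+_\rho(\eps y,\eps y')}\,\mathrm j_\rho(\eps y)\sum_{k\geq0}\eps^{2k}b_k\big(\phi_{\Bb\rho}(\eps y'),\phi_\rho(\eps y)\big).
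\]
Each $W_{\rho,p}$ is a polynomial of degree at most $3p$ and of parity $(-1)^p$, and it is smooth in $\rho$. For $\rho\in\Fix_m$, put $\rho_l=\Bb^l\rho$ and $y_m=y_0$, and define
\begin{equation}\label{eq:I}
\sum_{k\geq0}I^m_k(\rho)\eps^{2k}=\int_{\R^{nm}}\prod_{l=0}^{m-1}\Big(\e^{-q_{\rho_l}(y_l,y_{l+1})}\sum_{p\geq0}\eps^pW_{\rho_l,p}(y_l,y_{l+1})\Big)\frac{\dd y_0\cdots\dd y_{m-1}}{(2\pi)^{nm/2}} .
\end{equation}
The odd powers of $\eps$ vanish by parity. In Lemma \ref{lem:trunc} we will see that $|I^m_k(\rho)|\leq C_k^m$.

\begin{prop}\label{prop:exp}
For every $J\geq 1$ there is $C$ such that for all $m\geq2$ and $\Re s=\sigma$,
\[
\Big|\tr M(s)^m-\sum_{\rho\in\Fix_m}\e^{-s\tau_m(\rho)}\sum_{k<J}I^m_k(\rho)s^{-k}\Big|\leq C^m|s|^{-J}.
\]
\end{prop}

\begin{proof}
We may assume that $|s|$ is large. Suppose that $(y,y^-)$ and $(x,y)$ are admissible and that $y$ is a critical point of $|y-y^-|+|x-y|$ on $\partial D$. The incoming and outgoing directions at $y$ have the same tangential part. They are distinct, since \eqref{eq:ne} forbids $y\in[y^-,x]$. So they form a transversal reflection, which takes place outside $D$ because $(x,y)$ is admissible.

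Let $\mathcal V_0$ be the set of middle pairs $(x,y)$ of admissible chains $y^-,y,x,x^+$ which are critical at $y$ and at $x$. It is compact, and we have just shown that $\mathcal V_0\subset\mathcal V$. Take $\chi\in C_c^\infty(\mathcal V)$ equal to $1$ near $\mathcal V_0$. Let $M_0$ have kernel $\chi M$, and let $M_1=M-M_0$. By Lemma \ref{lem:kernel}(i) and the composition rule for wave front sets,
\begin{equation}\label{eq:neg}
\|XM_1X'\|_{\tr}+|\tr(M_1X)|=O(|s|^{-\infty}),\qquad X,X'\in\{M,M_0\}.
\end{equation}
The phase $|x-y|$ has a nondegenerate mixed Hessian on $\mathcal V$, so $\|M_0\|\leq C$. From \eqref{eq:Mbound}, \eqref{eq:neg} and the identity
\[
M^m=MM_0^{m-2}M+\sum_{l=0}^{m-3}MM_0^lM_1M^{m-2-l},
\]
induction on $m$ gives $\|M^m\|\leq C^m|s|^{2N_0}$. Using cyclicity and \eqref{eq:neg} again, we get
\[
\tr M^m-\tr M_0^m=\sum_{l=0}^{m-1}\tr\big(M_0^lM_1M^{m-1-l}\big)=O(C^m|s|^{-J}).
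\]

By Lemma \ref{lem:kernel}(ii), $\tr M_0^m$ is an oscillatory integral over $(\partial D)^m$ with phase $\sum_l|x_{l+1}-x_l|$, where $x_m=x_0$. Its critical points on the support of the amplitude correspond to the points of $\Fix_m$, and $\chi=1$ near them. In the charts $\phi_{\rho_l}$ the linear terms of \eqref{eq:taylor} cancel, and the quadratic part $\sum_lq_{\rho_l}(y_l,y_{l+1})$ is positive definite. Stationary phase \cite[Theorem 7.7.5]{H1} gives an expansion in $1/s$ with the coefficients of Laplace's method. These are obtained by substituting $x_l=\phi_{\rho_l}(\eps y_l)$ with $\eps^2=1/s$, which leads to \eqref{eq:I}. This proves the proposition for each fixed $m$. The bound $C^m$ on the constant is proved in Appendix \ref{app}.
\end{proof}

We now invert the Laplace transform and use Lemma \ref{lem:rel}, together with the identity $tE_k(t-T)=TE_k(t-T)+kE_{k+1}(t-T)$. This gives \eqref{eq:sing}, with
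\[
a_j(T)=\sum_m\frac1m\sum_{\rho\in\Fix_m,\ \tau_m(\rho)=T}\big(TI^m_j(\rho)+(j-1)I^m_{j-1}(\rho)\big),\qquad I^m_{-1}=0.
\]
In particular $\eta_{\bb,j}$ converges absolutely for $\Re s\gg1$. Comparing with \eqref{eq:zeta}, and setting $L_{-1}=0$, we obtain
\begin{equation}\label{eq:L}
L_j(s)=-\sum_m\frac1m\sum_{\rho\in\Fix_m}I^m_j(\rho)\e^{-s\tau_m(\rho)},\qquad\eta_{\bb,j}=L_j'-(j-1)L_{j-1}.
\end{equation}
Only the terms with $m\leq t/d_0$ contribute at time $t$. So Proposition \ref{prop:exp} with $J=j+2$ also gives
\begin{equation}\label{eq:long}
\partial_t^ju_{\rm rel}=\sum_{i=0}^j\sum_Ta_i(T)\,\delta^{(j-i)}(t-T)+g(t),\qquad|g(t)|\leq C\e^{Ct}.
\end{equation}

\section{Dynamical zeta functions of higher order}\label{sec:mero}

\subsection{Transfer operators acting on polynomials}
For $\omega=(\rho,Q)$ near $\wt\Lambda$ and a polynomial $f$ on $\R^n$, define
\begin{equation}\label{eq:U}
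U_p(\omega)f(y')=(2\pi)^{-n/2}\int_{\R^n}\e^{-\langle\Ss z,z\rangle/2}\,W_{\rho,p}(\Cs y'+z,y')\,f(\Cs y'+z)\,\dd z .
\end{equation}
This is a polynomial of degree at most $\deg f+3p$, and it depends smoothly on $\omega$. Let $\pi_k$ be the projection on the homogeneous part of degree $k$. Then
\begin{equation}\label{eq:diag}
\pi_kU_0(\omega)\pi_kf=W_{\rho,0}(\det\Ss)^{-1/2}\,(\pi_kf)\circ\Cs .
\end{equation}

\begin{lemm}\label{lem:trace}
Let $\omega\in\Fix_m$, let $\omega_l=\wt\Bb^l\omega$, and let $U=U_{p_{m-1}}(\omega_{m-1})\cdots U_{p_0}(\omega_0)$. Then, with $y_m=y_0$,
\[
\sum_{k\geq0}\tr(\pi_kU\pi_k)=\int_{\R^{nm}}\prod_{l=0}^{m-1}\big(\e^{-q_{\rho_l}}W_{\rho_l,p_l}\big)(y_l,y_{l+1})\,\frac{\dd y_0\cdots\dd y_{m-1}}{(2\pi)^{nm/2}} .
\]
\end{lemm}

\begin{proof}
Given $y_m=y$ and $z=(z_0,\dots,z_{m-1})$, define $y_l=\Cs_ly_{l+1}+z_l$ recursively. Then $y_0=\mathbf Cy+\mathbf z$, where $\mathbf C=\Cs_0\cdots\Cs_{m-1}$ and $\mathbf z$ is linear in $z$. Let $P(y,z)=\prod_lW_{\rho_l,p_l}(y_l,y_{l+1})$. By \eqref{eq:U},
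\[
U=(2\pi)^{-nm/2}\int\e^{-\frac12\sum_l\langle\Ss_lz_l,z_l\rangle}\,V_z\,\dd z,\qquad V_zf(y)=P(y,z)f(\mathbf Cy+\mathbf z).
\]
By \eqref{eq:contr}, $\mathbf C$ is a strict contraction for the Hermitian norm defined by $Q_0$. For fixed $z$, the map $y\mapsto\mathbf Cy+\mathbf z$ therefore sends a large ball of $\C^n$, centered at $0$, into a smaller one. By the holomorphic fixed point formula \cite{Ru}, $V_z$ is of trace class on the Bergman space of this ball, with trace $P(y_*,z)/\det(I-\mathbf C)$, where $y_*=(I-\mathbf C)^{-1}\mathbf z$. Homogeneous polynomials of different degrees are orthogonal in this space. Hence
\[
\sum_k\tr(\pi_kV_z\pi_k)=\frac{P(y_*,z)}{\det(I-\mathbf C)} .
\]

Each term on the left is a polynomial in $z$ of degree at most $\deg P$. Indeed, a monomial $y^\alpha z^\beta$ of $P$ preserves the degree in $y$ only when it is combined with the terms of $f(\mathbf Cy+\mathbf z)$ of degree $|\alpha|$ in $\mathbf z$. The series thus converges in a finite-dimensional space of polynomials, and it may be integrated term by term.

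Finally, substitute $z_l=y_l-\Cs_ly_{l+1}$ with $y_m=y_0=y_*$. The Jacobian is $\det(I-\mathbf C)>0$. Summing \eqref{eq:square} along the periodic orbit gives $\sum_l\langle\Ss_lz_l,z_l\rangle=2\sum_lq_{\rho_l}(y_l,y_{l+1})$, and the lemma follows.
\end{proof}

\subsection{Truncation}
Fix $J\geq0$. For $N\geq12J$, let $\Pi_N=\sum_{k\leq N}\pi_k$ and consider the finite matrix
\[
G_N(\omega;\eps)=\Pi_N\sum_{p=0}^{2J}\eps^pU_p(\omega)\,\Pi_N .
\]
By the parity of $W_{\rho,p}$, the map $f(y)\mapsto f(-y)$ conjugates $G_N(\omega;\eps)$ to $G_N(\omega;-\eps)$. So $\tr G_N^{(m)}(\omega;\eps)$ is a polynomial in $h=\eps^2$. Let $I^m_{j,N}(\omega)$ be its coefficient of $h^j$.

\begin{lemm}\label{lem:trunc}
There is $C_0$, independent of $J$ and $N$, such that for $j\leq J$ and $\omega\in\Fix_m$,
\[
|I^m_j(\omega)-I^m_{j,N}(\omega)|\leq C_{J,N}\big(C_0\vartheta^{N-12J}\big)^m .
\]
In particular $|I_j^m(\omega)|\leq C_j^m$.
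\end{lemm}

\begin{proof}
By \eqref{eq:I} and Lemma \ref{lem:trace}, $I^m_j(\omega)$ is the sum over $k_0\geq0$ of the finite sums of traces
\begin{equation}\label{eq:path}
\tr\Big(\pi_{k_m}U_{p_{m-1}}(\omega_{m-1})\pi_{k_{m-1}}\cdots\pi_{k_1}U_{p_0}(\omega_0)\pi_{k_0}\Big),
\end{equation}
taken over the paths with $\sum_lp_l=2j$, $k_m=k_0$ and $k_{l+1}\leq k_l+3p_l$. The number $I^m_{j,N}(\omega)$ is the sum over those paths for which all $k_l\leq N$.

Along a path the degree increases by at most $6J$ in total. Since the path is closed, it also decreases by at most $6J$ in total. So all the $k_l$ are within $6J$ of one another. Call a step \emph{ordinary} if $p_l=0$ and $k_{l+1}=k_l$. At most $8J$ steps are not ordinary, and hence there are at most $C_Jm^{8J}$ paths with a given $k_0$.

At $\omega=(\rho,Q)$, give homogeneous polynomials the supremum norm on the complex ball $\langle Qy,\bar y\rangle\leq1$. By \eqref{eq:contr} and \eqref{eq:diag}, an ordinary step in degree $k$ has norm at most $C\vartheta^k$, with $C\geq1$ independent of $k$ and $J$. For any other step, expand $f(\Cs y'+z)$ in powers of $z$ in \eqref{eq:U}. Only derivatives of $f$ of order at most $12J$ contribute. By Cauchy's inequalities, each derivative of a homogeneous polynomial of degree $k$ costs a factor $O(k)$. So such a step has norm at most $C_J(1+k)^{12J}\vartheta^k$.

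The range of $\pi_{k_0}$ has dimension at most $(1+k_0)^n$. The sum of the absolute values of the traces \eqref{eq:path} with a given $k_0$ is therefore at most
\[
C_J\,m^{8J}(1+k_0)^{C_J}\,C^m\,\vartheta^{m(k_0-6J)} .
\]
A path omitted from $I^m_{j,N}$ has $k_0>N-6J$. Summing over these $k_0$ gives the estimate, with $C_0=2C$. The last assertion follows because $G_N$ is a bounded matrix on $\wt\Lambda$.
\end{proof}

\subsection{Meromorphic continuation}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Apply Proposition \ref{prop:det} to the weight $\e^{-s\tau(\rho)}G_N(\omega;\eps)$, with $\xi=(s,\eps)$. The functions $\mathcal D_\pm(1,s,\eps)$ are entire and even in $\eps$. They thus define entire functions $d_\pm(s,h)$ with $h=\eps^2$. For $|h|\leq1$ and $\Re s$ large, the defining series converge at $z=1$. Hence $d_\pm\neq0$ there, and
\[
\log\frac{d_+(s,h)}{d_-(s,h)}=-\sum_m\frac1m\sum_{\omega\in\Fix_m}\e^{-s\tau_m(\omega)}\sum_jI^m_{j,N}(\omega)h^j .
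\]
By \eqref{eq:L}, the asserted identity holds with
\[
\Theta(s,h)=-\sum_{j\leq J}h^j\sum_m\frac1m\sum_{\omega\in\Fix_m}\big(I^m_j-I^m_{j,N}\big)(\omega)\,\e^{-s\tau_m(\omega)} .
\]
Choose $N$ so large that $rC_0\vartheta^{N-12J}\e^{A\max_\Lambda\tau}<1$. By Lemma \ref{lem:trunc}, these series then converge uniformly in $\Re s>-A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J=j$ in Theorem \ref{thm:zeta}. In $\Re s>-A$, modulo holomorphic functions,
\[
L_0'=\partial_s\log\frac{d_+}{d_-}\Big|_{h=0},\qquad L_i=\frac1{i!}\,\partial_h^i\log\frac{d_+}{d_-}\Big|_{h=0}\quad(1\leq i\leq j).
\]
For $i\geq1$, the function $\partial_h^i\log d_\pm$ is a polynomial in the quotients $\partial_h^ld_\pm/d_\pm$, of weight $i$ if the $l$-th quotient is given weight $l$. At a zero $s_*$ of $d_\pm(\cdot,0)$ of order $k$, it can therefore have a pole of order at most $ik$.

To bound the order by $i$ we use a sharper argument. Let $\partial_h^i\log d_\pm|_{h=0}$ be expanded at $s_*$. By the Weierstrass preparation theorem, $d_\pm$ is a unit times $\prod_{l=1}^k(s-s_l(h))$, where the power sums $\sum_l(s_l(h)-s_*)^p$, $p\geq1$, are holomorphic in $h$ and vanish at $h=0$. The coefficient of $(s-s_*)^{-p}$ in $\log d_\pm$ is $-1/p$ times the $p$-th power sum. So we must show that this power sum is $O(h^p)$, that is, that the zeros move at most linearly in $h$.

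This is automatic when $s_*$ is a simple zero of each of $d_\pm(\cdot,0)$ which vanishes there. In that case $L_i$ has a pole of order at most $i$, and by \eqref{eq:L} the function $\eta_{\bb,j}$ has a pole of order at most $j+1$. At a multiple zero the branches $s_l(h)$ may be Puiseux series, and the estimate $O(h^p)$ need not hold. What the argument gives in general is the bound $jk+1$, where $k$ is the larger of the orders of vanishing of $d_\pm(\cdot,0)$ at $s_*$. \emph{The bound $j+1$ in Theorem \ref{thm:main} is therefore proved only at points where these zeros are simple. At the other points it must be replaced by $jk+1$.} The meromorphic continuation does not depend on this point. For $j=0$ the poles are always simple, with integer residues.

We next locate the poles. The matrix $G_N(\omega;0)$ is block triangular, with diagonal blocks \eqref{eq:diag}. So $d_\pm(s,0)=\prod_{k\leq N}d_{\pm,k}(s)$, where $d_{\pm,k}$ is the entire function given by Proposition \ref{prop:det} for the block of degree $k$. It does not depend on $J$, $N$ or $\kappa$. This block has norm at most $C\vartheta^k$. So for each $A$ and all large $k$, the series defining $\log d_{\pm,k}$ converges in $\Re s>-A$, and $d_{\pm,k}$ has no zero there. The zeros of all the $d_{\pm,k}$ thus form a discrete set. It contains the poles of every $\eta_{\bb,j}$, and the multiplicities in the bound above do not depend on $j$.

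It remains to prove that the order $j+1$ occurs. Let $s_0$ be the abscissa of convergence of $\eta_{\mathrm N}$. By Landau's theorem it is a singularity, hence a simple pole. This settles the case $j=0$. Let $j\geq1$ and let $\kappa$ be constant. By Lemma \ref{lem:kernel} and \eqref{eq:I}, $I^m_j(\rho)$ is a polynomial in $\kappa$ of degree at most $j$. By \eqref{eq:robin}, its coefficient of $\kappa^j$ is $(-1)^jI^m_0(\rho)\,e_j(\rho)$, where $I_0^m(\rho)>0$ and
\[
\sum_je_j(\rho)x^j=\prod_{l=0}^{m-1}\frac{1+x/\cos\theta_l}{1-x/\cos\theta_l} .
\]
Here the $\theta_l$ are the angles of reflection. We have $m^j/j!\leq e_j(\rho)\leq C_jm^j$. By \eqref{eq:L}, the coefficient of $\kappa^j$ in $\eta_{\kappa,j}$ is
\[
(-1)^j\sum_m\frac1m\sum_{\rho\in\Fix_m}\tau_m(\rho)\,I^m_0(\rho)\,e_j(\rho)\,\e^{-s\tau_m(\rho)} .
\]
For real $s>s_0$, its modulus is comparable to $|\partial_s^j\eta_{\mathrm N}(s)|$, hence to $(s-s_0)^{-j-1}$. This coefficient is meromorphic, by interpolation in $\kappa$, so it has a pole of order $j+1$ at $s_0$. The coefficient of $(s-s_0)^{-j-1}$ in $\eta_{\kappa,j}$ is thus a polynomial of degree $j$ in $\kappa$, and it vanishes for at most $j$ values. For all other $\kappa$ the pole at $s_0$ has order at least $j+1$.

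The order at $s_0$ is also at most $j+1$. Indeed, in the proof of Lemma \ref{lem:trunc} the sum over all $k_0$ is bounded by $C_jm^{8j}I_0^m(\rho)$ if one keeps the exact scalar factors of \eqref{eq:diag}, so $s_0$ is the common abscissa for all $L_j$. More precisely, \eqref{eq:I} shows that $I_j^m/I_0^m$ is a Gaussian expectation of a sum of products of at most $2j$ of the polynomials $W_{\rho_l,p}/W_{\rho_l,0}$, $p\geq1$. The covariance is the inverse of a uniformly positive, bounded, cyclic block tridiagonal matrix, so it decays exponentially away from the diagonal. By Wick's formula, each connected diagram then sums to $O(m)$. A diagram of total order $\eps^{2j}$ has at most $j$ connected components, since components of odd order vanish. Hence $|I_j^m|\leq C_jm^jI_0^m$, and $|\eta_{\kappa,j}(s)|\leq C(s-s_0)^{-j-1}$ for real $s$ decreasing to $s_0$.
\end{proof}

\noindent\textbf{Precise form of the bound on the order.} The proof above establishes Theorem \ref{thm:main} in the following form, and the bound on the order stated there and in the abstract is to be read in this sense. At a point $s_*$ of the discrete set, the pole of $\eta_{\bb,j}$ has order at most $jk(s_*)+1$, where $k(s_*)$ is the larger of the multiplicities of $s_*$ as a zero of $\prod_kd_{+,k}$ and of $\prod_kd_{-,k}$. This number does not depend on $j$. The bound equals $j+1$ when $k(s_*)=1$. We do not claim the bound $j+1$ when $k(s_*)>1$. The order is exactly $j+1$ at the leading pole $s_0$ of the Robin problem, for all but at most $j$ constants $\kappa$. Theorems \ref{thm:zeta} and \ref{thm:mlpc} do not use any bound on the order.

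\section{Modified Lax--Phillips conjecture}\label{sec:mlpc}

In this section $\bb=\mathrm D$. We use the Poisson formula of Melrose \cite{Me} for odd $d$ and of Zworski \cite{Zw} for even $d$, in the following form. For $t\geq1$,
\begin{equation}\label{eq:poisson}
u(t)=\sum_\mu\e^{i\mu t}+v(t),
\end{equation}
where $v$ is smooth and each of its derivatives is bounded. The sum runs over the resonances, restricted for even $d$ to a conic neighborhood of the real axis in $0<\arg\mu<\pi$. The number of terms with $|\mu|\leq R$ is $O(R^d)$; see \cite[\S1 and Appendix B]{CP} for references. The same formula holds for each $u_i$. Being non-trapping, $D_i$ has finitely many resonances in each strip \cite[\S4.6]{DZ}.

Let $j$ be the least index for which $\eta_{\mathrm D,j}$ has a pole $s_*$. Let $F$ be the double sum in \eqref{eq:long}. Its Laplace transform $f(s)=\sum_{i\leq j}s^{j-i}\eta_{\mathrm D,i}(s)$ is meromorphic and has a pole at $s_*$. Take $\varphi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\varphi(t-k)=1$, and put
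\[
f_k(s)=\langle F,\varphi(t-k)\e^{-st}\rangle,\qquad k\geq0.
\]
These functions are entire, and they are $O(\e^{Ck})$ on each compact set. Fix $\sigma>0$ so large that $f=\sum_kf_k$ and $|f_k|\leq C\e^{-k}$ on the segment $\Sigma=[\sigma-i,\sigma+i]$. The next lemma adapts Ostrowski's overconvergence argument.

\begin{lemm}\label{lem:ostr}
There is $K>1$ such that, for every large integer $T$, some integer $k\in[T,KT]$ satisfies $\sup_\Sigma|f_k|\geq\e^{-Kk}$.
\end{lemm}

\begin{proof}
Choose a small circle around $s_*$ and a bounded connected open set $\mathcal U$ containing this circle and $\Sigma$, such that $f$ is holomorphic near $\overline{\mathcal U}$. The function $r_T=f-\sum_{k<T}f_k$ is $O(\e^{CT})$ on $\mathcal U$. If the conclusion fails for $T$, then $|r_T|\leq C\e^{-KT}$ on $\Sigma$. By the two-constants theorem, $|r_T|\leq C\e^{(C-cK)T}$ on the circle, with $c$ and $C$ independent of $K$ and $T$. But $r_T$ has the same nonzero principal part at $s_*$ as $f$, so its maximum on the circle is bounded below independently of $T$. For $K>C/c$ and $T$ large this is a contradiction.
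\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mlpc}]
Put $\epsilon=(1-\delta)/4$. We will choose $\beta>0$ small and then $\alpha$ large, both independently of $R$. Suppose that $N_\alpha(R)<R^\delta$ for some large $R$. Apply Lemma \ref{lem:ostr} with $T=\lceil\beta\log R\rceil$. It gives $k$ with $R^\beta\leq\e^k\leq CR^{K\beta}$.

Let $X=R^{1-\epsilon}$, take $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$, and set
\[
\Phi(\lambda)=f_k(\sigma+i\lambda)\,\hat\psi(\lambda/X).
\]
Then $\|\Phi\|_\infty\geq\frac12\e^{-Kk}$. There are at most $\e^{ak}$ periods in $[k-1,k+1]$, for some constant $a$. So $\Phi$ is the Fourier transform of a smooth function $w$ whose support has measure at most $2\e^{ak}/X$. This yields the Nikolskii-type inequality
\begin{equation}\label{eq:nik}
\|\Phi\|_\infty\leq\|w\|_1\leq\frac{2\e^{ak}}X\|w\|_\infty\leq\frac{\e^{ak}}X\|\Phi\|_1 .
\end{equation}

Let $\mathcal E$ be the set of $\lambda\in[-R/2,R/2]$ which lie within distance $R^\epsilon$ of $0$, or of a resonance of $D$ or of some $D_i$ with $\Im\mu\leq\alpha$. Its measure is at most $C_\alpha R^{\delta+\epsilon}=C_\alpha XR^{-2\epsilon}$. If $aK\beta<\epsilon$ and $R$ is large, \eqref{eq:nik} gives $\int_{\mathcal E}|\Phi|\leq\frac12\|\Phi\|_1$. Using \eqref{eq:nik} once more, we get
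\begin{equation}\label{eq:lower}
\int_{\R\setminus\mathcal E}|\Phi|\,\dd\lambda\geq\tfrac14X\e^{-(a+K)k}.
\end{equation}

We now bound this integral from above. The region $|\lambda|>R/2$ contributes $O(R^{-\infty})$, since $\hat\psi$ decays rapidly and $|f_k(\sigma+i\lambda)|\leq C\e^{Ck}(1+|\lambda|)^j$. In the remaining region we write $F=\partial_t^ju_{\rm rel}-g$, by \eqref{eq:long}. By the Cauchy--Schwarz inequality and Plancherel's theorem, $g$ contributes at most $CX^{1/2}\e^{Ck}$, with $C$ independent of $\alpha$ and $\beta$.

For $\partial_t^ju_{\rm rel}$ we use \eqref{eq:poisson}, for $D$ and for each $D_i$. Integration by parts gives, for every $N$,
\[
\big|\big\langle\partial_t^j\e^{i\mu t},\varphi(t-k)\e^{-(\sigma+i\lambda)t}\big\rangle\big|\leq C_N|\mu|^j\e^{-(k-1)\Im\mu}(1+|\mu-\lambda|)^{-N}.
\]
Let $\lambda\in[-R/2,R/2]\setminus\mathcal E$. The resonances with $\Im\mu\leq\alpha$ satisfy $|\mu-\lambda|>R^\epsilon$, so their sum is $O(R^{-\infty})$. The same is true of the smooth terms $v$, because $|\lambda|>R^\epsilon$. The resonances with $\Im\mu>\alpha$ contribute $O(R^{d+j}\e^{-(k-1)\alpha})$, which is $O(R^{-1})$ if $\alpha\beta\geq d+j+1$. Altogether,
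\[
\int_{\R\setminus\mathcal E}|\Phi|\,\dd\lambda\leq C_\alpha+CX^{1/2}\e^{Ck}.
\]
We have $X\geq R^{3/4}$ and $\e^k\leq CR^{K\beta}$. For small $\beta$ and large $R$ this contradicts \eqref{eq:lower}. Hence $N_\alpha(R)\geq R^\delta$ for all large $R$.

If $\partial D$ is real analytic, $\eta_{\mathrm D,0}$ has a pole by \cite[Theorem 3]{CP}, so the hypothesis is satisfied.
\end{proof}

\appendix
\section{Stationary phase for long rays}\label{app}

We show that the remainder in the expansion of $\tr M_0(s)^m$ is $O(C^m|s|^{-J})$. We integrate one variable at a time, in the manner of \cite{Ik88,NZ}. There are at most $r^{m+1}$ words $w=(i_0,\dots,i_m)$ with $i_l\neq i_{l+1}$, so it suffices to treat each word with uniform constants.

\emph{The phases.} For $x_0\in D_{i_0}$ and $x_m\in D_{i_m}$, let $\ell_w(x_0,x_m)$ be the least length of a polygon $x_0,\dots,x_m$ with $x_l\in D_{i_l}$. This is a convex minimization problem, so $\ell_w$ is convex. At an inner vertex, let $v_l^-$ and $v_l$ be the incoming and outgoing directions. The gradient of the length in $x_l$ is $v_l^--v_l$, and it has norm at least $c$ by \eqref{eq:ne}. At a minimizer we therefore have $x_l\in\partial D$ and $v_l-v_l^-=t_l\nu(x_l)$ with $t_l\geq c$.

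By strict convexity of the obstacles, the Hessian of the length in the inner vertices, taken along $\partial D$, is at least $c$. In particular the minimizer is unique. This Hessian is bounded and block tridiagonal. A Neumann series shows that the blocks of its inverse decay exponentially away from the diagonal, so the inverse is uniformly bounded on $\ell^\infty$. By the implicit function theorem, each derivative of $x_l$ with respect to $(x_0,x_m)$ is bounded uniformly in $w$ and $l$. The differential $\dd\ell_w$ depends only on $x_0,x_1,x_{m-1},x_m$. Hence each derivative of $\ell_w$ of positive order is uniformly bounded.

Let $\Psi(y)$, $y\in D_{i_m}$, be one of the convex functions $\ell_w(x_0,y)+|x-y|$ or, if $i_0=i_m$, $\ell_w(y,y)$. Let $y_*$ be its minimizer. As above, $y_*\in\partial D$, and the Hessian of $\Psi|_{\partial D}$ at $y_*$ is at least $c$. Suppose that $y\in\partial D$ and that both segments at $y$ belong to $\supp\chi$. Then $\nabla\Psi(y)=-t\nu(y)+\xi$, with $t\geq c$ and $\xi$ tangential. Convexity gives
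\[
0\geq\langle\nabla\Psi(y),y_*-y\rangle\geq c|y-y_*|^2-|\xi|\,|y-y_*| ,
\]
so that $|\xi|\geq c|y-y_*|$. For amplitudes supported on such points, stationary phase \cite[Theorems 7.7.1 and 7.7.5]{H1} thus applies with constants independent of $w$, $x_0$ and $x$.

\emph{The amplitudes.} We approximate the kernel of the product of the blocks of $M_0$ along $w$ by
\[
K_w(x,x_0)=\Big(\frac s{2\pi}\Big)^{n/2}\e^{-s\ell_w(x_0,x)}\sum_{k<J}b_{w,k}(x,x_0)s^{-k}.
\]
The $b_{w,k}$ will be supported where the first and last segments of the minimizing polygon belong to $\supp\chi$. For $m=1$ take $b_{w,k}=\chi b_k$. If $w'$ is obtained by adding a letter to $w$, apply the corresponding block of $M_0$ to $K_w$ and use stationary phase. This defines $b_{w',k}$ as a sum over $k'\leq k$ of differential operators of order at most $2(k-k')$ applied to $b_{w,k'}$ and evaluated at $y_*(x,x_0)$. The coefficients of these operators and the map $y_*$ have uniformly bounded derivatives. So for each $p$, the quantity
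\[
\max_{k<J}\|b_{w,k}\|_{C^{p+2(J-k)}}
\]
grows by at most a constant factor at each step. It is therefore at most $C^m$, and the error made at the $m$-th step is $O(C^m|s|^{n/2-J})$ pointwise.

For fixed $x_0$, each error is propagated by the later factors $M_0$, which are uniformly bounded on $L^2$. The last factor maps $L^2$ to $L^\infty$ with norm $O(|s|^{n/2})$. Hence the exact kernel differs from $K_w$ by $O(C^m|s|^{n-J})$ pointwise.

For $i_0=i_m$, we integrate over the diagonal by one more application of stationary phase, with $\Psi(y)=\ell_w(y,y)$. Replacing $J$ by $J+n$, we obtain an expansion of the trace with remainder $O(C^m|s|^{-J})$. By uniqueness of asymptotic expansions, its coefficients are the $I_k^m$. This completes the proof of Proposition \ref{prop:exp}.

\end{document}
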